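\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\two}{\mathbb{F}_2}
\newcommand{\sdif}{\mathbin{\Delta}}
\newcommand{\dual}{\mathbin{\bar*}}
\newcommand{\pdel}{\mathbin{\widehat\setminus}}
\newcommand{\pcon}{\mathbin{\widehat/}}
\newcommand{\minc}{\mathrm{minc}}
\newcommand{\maxc}{\mathrm{maxc}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\emptyset}{\varnothing}

\title{A Short Proof of the Brijder--Hoogeboom Theorem\\
on Loop Complementation for Delta-Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brijder and Hoogeboom compared a delta-matroid with its pivot and its
loop complement on an element $v$. They showed that two of the three
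have the same largest sets, and that those of the third are smaller by
one and determine the others. We prove this theorem directly from the
symmetric exchange axiom. The idea is to leave $v$ out when measuring
the size of a set. One exchange argument then attaches a single nonzero
vector of $\two^2$ to $v$, and the theorem reduces to the fact that
exactly one nonzero linear form vanishes on this vector. We also give
short proofs of the accompanying results on equicardinality, nullity of
matrices, and kernels of graphs.
\end{abstract}

\section{Introduction}

A \emph{set system} $M=(V,D)$ consists of a finite set $V$ and a family
$D$ of subsets of $V$. We write $X\in M$ for $X\in D$, and call $M$
\emph{proper} if $D\neq\emptyset$. A proper set system is a
\emph{delta-matroid} \cite{Bouchet} if it obeys the \emph{symmetric
exchange axiom}: whenever $X,Y\in M$ and $u\in X\sdif Y$, some
$w\in X\sdif Y$, possibly $u$ itself, satisfies $X\sdif\{u,w\}\in M$.

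For $v\in V$, the \emph{pivot} $M*v$ toggles $v$ in every set of $M$.
The \emph{pseudo-deletion} $M\pdel v$ consists of the sets
$X\cup\{v\}$ with $v\notin X\in M$, and the \emph{loop complement}
$M+v$ \cite{BHgroup} consists of the sets lying in exactly one of $M$
and $M\pdel v$. Let $\max(M)$ be the system of inclusion-maximal sets of
$M$, let $\maxc(M)$ be the system of sets of largest cardinality, and
let $d_M$ be the smallest cardinality of a set of $M$. Our subject is
the main theorem of Brijder and Hoogeboom \cite[Theorem~5.6]{BH}.

\medskip\noindent\textsc{Theorem~\ref{thm:max}.}
\emph{Let $M$ be a delta-matroid and $v\in V$. Each of $\max(M)$,
$\max(M*v)$ and $\maxc(M+v)$ is equicardinal. Exactly two of them
coincide. If $M_1$ is their common value and $M_2$ is the third, then
$d_{M_1}=d_{M_2}+1$ and $M_2\pdel v=M_1$.}
\medskip

It is not assumed that $M+v$ is a delta-matroid. When it is one, all
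three systems are matroids, and $M_2$ has rank one less than $M_1$. The
version for minimal sets \cite[Theorem~5.5]{BH} is
Theorem~\ref{thm:min} below.

The proof in \cite{BH} first bounds the change in $d_M$ under the
operations on $v$. It then treats $d_M\neq d_{M*v}$ and $d_M=d_{M*v}$
by separate arguments (Lemma~3.2, Theorem~3.3 and Lemma~5.3 there), and
returns to these cases to establish the relation between $M_1$ and
$M_2$. It uses the action of $S_3$ from \cite{BHgroup}, and it quotes
the equicardinality of maximal sets from \cite{BD}. Later work divides
the elements into three types \cite{YJ} and follows loop
complementation type by type \cite[Lemma~10]{LYJ}. The hard type is
handled by a lemma of Chun, Moffatt, Noble and Rueckriemen (see
\cite[Lemma~9]{LYJ}). The numerical part of the theorem can also be
expressed through tight $3$-matroids \cite{BHmulti}, but these cover
only the vf-safe delta-matroids.

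Our proof consists of Lemma~\ref{lem:exchange} and the argument
following Theorem~\ref{thm:max}. It quotes no earlier result, does not
compare $d_M$ with $d_{M*v}$, and does not separate the types. We
maximize $|X\setminus\{v\}|$ instead of $|X|$. The resulting extremal
subsets of $V\setminus\{v\}$ are the same for $M$, $M*v$ and $M+v$, so
all three systems can be read off at once. The extremal choice in
Lemma~\ref{lem:exchange} is a standard device: the case $W=V$ is proved
this way in \cite[Theorem~1.3]{ASS}. The simplification comes from
running the same argument for $W=V\setminus\{v\}$.

For completeness we also prove three companion results of \cite{BH}:
the characterization of delta-matroids by equicardinality
(Theorem~\ref{thm:char}), the equality of distance and nullity
(Theorem~\ref{thm:nullity}), and the graph form of the main theorem
(Theorem~\ref{thm:graph}). None of them is needed for
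Theorem~\ref{thm:max}.

\section{Operations on Set Systems}

We omit the braces around singletons. A set system is
\emph{equicardinal} if all its sets have the same cardinality. The
systems $\min(M)$ and $\minc(M)$ are defined in analogy with $\max(M)$
and $\maxc(M)$. Matroids are given by their bases.

The pivot on a subset $Z\subseteq V$ is
$M*Z=(V,\{X\sdif Z\mid X\in M\})$. It preserves symmetric differences
of sets, so a pivot of a delta-matroid is a delta-matroid. The
\emph{pseudo-contraction} $M\pcon v$ consists of the sets $X\setminus v$
with $v\in X\in M$, and the \emph{dual pivot} $M\dual v$ consists of the
sets lying in exactly one of $M$ and $M\pcon v$. All these operations
keep the ground set $V$.

Fix $v\in V$. The \emph{state} of a set $S\subseteq V\setminus v$ in $M$
is the vector $(a,b)\in\two^2$ in which $a=1$ iff $S\in M$, and $b=1$
iff $S\cup v\in M$. By the definitions, the states of $S$ in $M$, $M*v$
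and $M+v$ are, respectively,
\begin{equation}\label{eq:states}
(a,b),\qquad (b,a),\qquad (a,a+b).
\end{equation}
In particular, if one of these three states is zero, then all are.

\section{An Exchange Lemma for Delta-Matroids}

For $W\subseteq V$, call $X\in M$ \emph{$W$-full} if
$|X\cap W|\geq|Y\cap W|$ for every $Y\in M$.

\begin{lemma}\label{lem:exchange}
Let $M$ be a delta-matroid, $W\subseteq V$, and $X,Y\in M$ with $X$
$W$-full. Then there is a $W$-full $Z\in M$ such that
$Y\cap W\subseteq Z$ and $Z\setminus W=X\setminus W$.
\end{lemma}

\begin{proof}
Among the $W$-full sets $Z$ with $Z\setminus W=X\setminus W$, choose one
maximizing $|Z\cap Y|$. Suppose that $u\in(Y\cap W)\setminus Z$. The
exchange axiom gives $w\in Z\sdif Y$ with $Z'=Z\sdif\{u,w\}\in M$. As
$Z$ is $W$-full and $Z'$ gains $u\in W$, we must have $w\in Z\cap W$,
and hence $w\notin Y$. So $Z'$ is $W$-full, agrees with $X$ outside $W$,
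and has more elements in $Y$ than $Z$ has, a contradiction.
\end{proof}

For $W=V$, the lemma says that every set of a delta-matroid $M$ lies in
one of largest cardinality. Thus
\begin{equation}\label{eq:max}
\max(M)=\maxc(M).
\end{equation}
The exchange step also shows that for $Z,Y\in\max(M)$ and
$u\in Y\setminus Z$, some $w\in Z\setminus Y$ satisfies
$(Z\setminus w)\cup u\in\max(M)$. This is the basis exchange axiom for
the complements of the sets in $\max(M)$. So $\max(M)$ is the dual of a
matroid, and hence a matroid, as is well known \cite{BD}.

We record the characterization that goes with \eqref{eq:max}. The
argument for its ``if'' part is that of Brijder and Hoogeboom.

\begin{theorem}[{\cite[Theorem~4.2]{BH}}]\label{thm:char}
A proper set system $M$ is a delta-matroid iff $\min(M*X)$ is
equicardinal for every $X\subseteq V$.
\end{theorem}

\begin{proof}
The sets of $\min(M*X)$ are the complements of those of
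$\max(M*(V\setminus X))$, so \eqref{eq:max} gives the ``only if'' part.
For the converse, take $X,Y\in M$ and $u\in X\sdif Y$, and put
$N=M*(X\sdif u)$. Since $\{u\}\in N$, all minimal sets of $N$ have at
most one element. One of them lies inside
$(X\sdif Y)\setminus u\in N$. If it is empty, then $X\sdif u\in M$. If
it is $\{w\}$, then $w\in X\sdif Y$ and $X\sdif\{u,w\}\in M$.
\end{proof}

\section{Largest and Smallest Sets in Delta-Matroids}

We now prove the main theorem.

\begin{theorem}[{\cite[Theorem~5.6]{BH}}]\label{thm:max}
Let $M$ be a delta-matroid and $v\in V$. Each of $\max(M)$, $\max(M*v)$
and $\maxc(M+v)$ is equicardinal. Exactly two of them coincide. If $M_1$
is their common value and $M_2$ is the third, then $d_{M_1}=d_{M_2}+1$
and $M_2\pdel v=M_1$.
\end{theorem}

\begin{proof}
By \eqref{eq:max} for $M$ and $M*v$, we may read $\maxc$ for $\max$. Put
$W=V\setminus v$. Let $k$ be the largest cardinality of a subset of $W$
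with nonzero state, and let $\F$ be the family of such subsets of
cardinality $k$. By \eqref{eq:states}, $k$ and $\F$ are the same for
$M$, $M*v$ and $M+v$.

The $W$-full sets of $M$ are those $X\in M$ with $X\cap W\in\F$. If $X$
and $Y$ are both $W$-full, then the set $Z$ of Lemma~\ref{lem:exchange}
is $(Y\cap W)\cup(X\setminus W)$, by cardinality. So for $S,S'\in\F$,
$S\in M$ implies $S'\in M$, and $S\cup v\in M$ implies $S'\cup v\in M$.
That is, all sets of $\F$ have the same state $(a,b)\neq(0,0)$ in $M$.

Of the second coordinates $b$, $a$, $a+b$ in \eqref{eq:states}, exactly
two equal $1$. In the two corresponding systems, the largest sets are
the sets $S\cup v$ with $S\in\F$. These form $M_1$, and
$d_{M_1}=k+1$. In the third system the common state is $(1,0)$. That
system therefore has no set with more than $k$ elements, and its
$k$-element sets avoiding $v$ are exactly those of $\F$. Hence
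$d_{M_2}=k$ and $M_2\pdel v=M_1$.
\end{proof}

If $M+v$ is a delta-matroid, then $\maxc(M+v)=\max(M+v)$, and all three
systems are matroids by the observations after
Lemma~\ref{lem:exchange}. This is the form stated in the introduction of
\cite{BH}. The version for minimal sets follows by taking complements.

\begin{theorem}[{\cite[Theorem~5.5]{BH}}]\label{thm:min}
Let $M$ be a delta-matroid and $v\in V$. Each of $\min(M)$, $\min(M*v)$
and $\minc(M\dual v)$ is equicardinal. Exactly two of them coincide. If
$M_1$ is their common value and $M_2$ is the third, then
$d_{M_2}=d_{M_1}+1$ and $M_2\pcon v=M_1$. In particular, $d_M$,
$d_{M*v}$ and $d_{M\dual v}$ are $m,m,m+1$ in some order, where
$m=d_{M_1}$.
\end{theorem}

\begin{proof}
The map $N\mapsto N*V$ complements every set. It reverses inclusion and
the order of cardinalities, and it commutes with the pivot on $v$. By
the definitions, $(N\pcon v)*V=(N*V)\pdel v$, and therefore
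$(N\dual v)*V=(N*V)+v$. Now apply Theorem~\ref{thm:max} to $M*V$ and
complement all sets.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:max} shows exactly what is needed. For an
arbitrary proper set system, its conclusion, with $\maxc$ throughout,
holds iff all sets of $\F$ have the same state. The last paragraph of
the proof gives sufficiency. If two different nonzero states occur, then
each of the forms $b$, $a$, $a+b$ is $1$ on at least one of them, so the
largest sets of all three systems have $k+1$ elements. The condition
holds, for instance, when all sets of $M$ have the same parity. This
explains the example $(V,\{\emptyset,V\})$, with $|V|$ even, in
\cite[Section~5]{BH}.
\end{remark}

\section{Distance and Nullity for Matrices}

The \emph{distance} from $X\subseteq V$ to a proper set system $M$ is
$d_M(X)=\min\{|X\sdif Y|\mid Y\in M\}$. For a $V\times V$ matrix $A$
over a field, let $A[X,Y]$ be the submatrix with rows $X$ and columns
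$Y$, and let $A[X]=A[X,X]$. The set system $\mathcal{M}_A$ consists of
the sets $X$ for which $A[X]$ is nonsingular, including $X=\emptyset$.
We write $n(A)$ for the nullity of $A$.

In \cite{BH}, the next result is derived from the delta-matroid property
of $\mathcal{M}_A$ and the principal minor theorem (see \cite{KLS}). The
delta-matroid property is not needed, and we include the standard
argument for the principal minor theorem.

\begin{theorem}[{\cite[Theorem~6.2]{BH}}]\label{thm:nullity}
If $A^T=A$ or $A^T=-A$, then $d_{\mathcal{M}_A}(X)=n(A[X])$ for all
$X\subseteq V$.
\end{theorem}

\begin{proof}
Removing a row and a column from a square matrix lowers its order by $1$
and its rank by $0$, $1$ or $2$, so it changes the nullity by at most
$1$. Hence $n(A[X])\leq|X\sdif Y|$ for every $Y\in\mathcal{M}_A$.

For equality, let $Y\subseteq X$ index a basis among the columns of
$A[X]$. Then $A[X]=A[X,Y]\,C$ for some matrix $C$, and so
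$A[Y,X]=A[Y]\,C$. Since $A[Y,X]=\pm A[X,Y]^T$ has rank $|Y|$, the matrix
$A[Y]$ is nonsingular. Finally, $|X\sdif Y|=|X|-|Y|=n(A[X])$.
\end{proof}

\section{Application: Kernels of Graphs}

We identify a graph $G$ on $V$, with loops allowed, with its adjacency
matrix over $\two$, and we identify vectors over $\two$ with subsets of
$V$. Let $v$ be a looped vertex. The graph $G+v$ is obtained by removing
the loop on $v$, and $G*v$ by toggling all edges and loops among the
neighbours of $v$ other than $v$. Listing $v$ first, we have
\[
G=\begin{pmatrix}1&c^T\\ c&B\end{pmatrix},\qquad
G+v=\begin{pmatrix}0&c^T\\ c&B\end{pmatrix},\qquad
G*v=\begin{pmatrix}1&c^T\\ c&B+cc^T\end{pmatrix},
\]
where $B$ is symmetric. Brijder and Hoogeboom deduce the following
result from Theorem~\ref{thm:max}, using the strong principal minor
theorem and the compatibility of the operations on graphs and on set
systems. We verify it directly, by elementary linear algebra in the
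spirit of the closely related results \cite[Lemma~2]{BBCP} and
\cite[Lemma~23]{Traldi}.

\begin{theorem}[{\cite[Theorem~7.1]{BH}}]\label{thm:graph}
Let $v$ be a looped vertex of a graph $G$. Exactly two of $\ker(G)$,
$\ker(G+v)$ and $\ker(G*v)$ coincide. If $K_1$ is their common value and
$K_2$ is the third, then $\dim K_2=\dim K_1+1$ and
$K_1=\{X\in K_2\mid v\notin X\}$.
\end{theorem}

\begin{proof}
Write a vector as $(t,y)$, where $t$ is its entry at $v$. The three
kernels are defined by
\[
\begin{array}{lll}
G:   & By=tc, & c^Ty=t;\\
G+v: & By=tc, & c^Ty=0;\\
G*v: & By=0,  & c^Ty=t.
\end{array}
\]
For $t=0$ these systems agree. Let $K_1$ be their common space of
solutions with $t=0$. It suffices to show that exactly one system has a
solution with $t=1$. As $B$ is symmetric, its column space is
$(\ker B)^\perp$. If $c$ lies outside this space, then only the third
system has such a solution. If $c$ lies inside it, then the third has
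none, while $By=c$ is solvable and $c^Ty$ is constant on its solutions.
Thus exactly one of the first two has a solution with $t=1$.
\end{proof}

\end{document}
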